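\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[all]{xy}
\usepackage{xcolor}
\usepackage[colorlinks,linkcolor=teal,citecolor=teal,urlcolor=teal]{hyperref}
\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lcov}{\mathcal{L}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
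\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{The filtered nerve of real hyperplane arrangements and buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnitude homology is the first page of the spectral sequence of the length-filtered nerve. Koizumi and Liu recently computed this page for tope graphs. We determine the filtered nerve itself. For a central real arrangement it is the real arc space, filtered by order of contact. For all oriented matroids and finitely generated Coxeter groups we split its chain complex into explicit complexes of flats. This gives every page of the magnitude-path spectral sequence in terms of the flats alone, and shows that arbitrary torsion occurs on the second page. The method also yields the magnitude homotopy type of every building, and the blurred magnitude homology of round spheres and projective spaces at all scales.
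\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Leinster's magnitude \cite{Lei} is a numerical invariant of metric spaces, which Hepworth and Willerton categorified for graphs \cite{HW}. Their magnitude homology is part of a larger structure. The tuples $(x_0,\ldots,x_k)$ of points of a metric space form a simplicial set $N$, the \emph{nerve}, filtered by the length $\sum_i d(x_{i-1},x_i)$. Magnitude homology is the homology of the layers $N_{\le\ell}/N_{<\ell}$. The homology of $N_{\le\ell}$ itself is Otter's \emph{blurred magnitude homology} \cite{Ott}. For a graph, the filtration gives the \emph{magnitude-path spectral sequence} \cite{HW,Asa,HR}, which starts from magnitude homology and contains path homology in its second page.

For the tope graph of a real hyperplane arrangement, the layers are now well understood. Their study began in \cite{KL}. Koizumi \cite{Koi1} showed that the magnitude homology is free on face flags, which also settles the Cayley graphs of finite and affine Coxeter groups. Liu \cite{Liu} separated it into summands of rank one and found the mod $2$ cup product. Koizumi \cite{Koi2} then extended both results to oriented matroids, and showed by comparing recursions that magnitude is a specialization of the motivic zeta function. These results do not say how the layers are attached to each other, or which space they assemble into.

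In this paper we answer both questions, by a method that applies well beyond arrangements. There are four main results.
\begin{itemize}[leftmargin=2em]
\item \emph{Arc spaces} (Theorem \ref{arc-thm}). For a central arrangement in $V$ with defining polynomial $f$, a Laplace transform gives weak equivalences
\[
|N_{\le\ell}|\xrightarrow{\ \simeq\ }\{\gamma\in V[[t]]\mid \ord_t f(\gamma)\le\ell\}
\]
for all $\ell$ at once. So magnitude homology is the compactly supported cohomology of the real contact loci of $f$. This explains the appearance of the motivic zeta function.
\item \emph{The splitting formula} (Theorem \ref{splitting}). For an oriented matroid, a complex of oriented matroids, or a finitely generated Coxeter group, the filtered chain complex of $N$ is equivalent to a direct sum of explicit finite complexes built from chains of flats. All pages and differentials of the spectral sequence therefore depend only on the flats. In particular, reduced path homology is given by the poset $\mathcal Z$ of cyclic flats,
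\[
\widetilde{\PH}_k\cong\bigoplus_{\varnothing\ne F\in\mathcal Z}\widetilde H^{\rk F-k-2}\bigl((\varnothing,F)_{\mathcal Z}\bigr).
\]
Although the first page is torsion-free, every finitely generated abelian group is a summand of the second page for some real arrangement.
\item \emph{A general flag theorem} (Theorem \ref{flag-thm}). If a graph has a \emph{gated cell structure}, its magnitude homotopy type is a wedge indexed by flags of cells. This lifts the additive results of Koizumi and Liu to homotopy types, and does not use them. It applies to every building, where magnitude homology is a sum of tensor products of Steinberg modules (Theorem \ref{building-thm}).
\item \emph{Spheres at all scales} (Theorem \ref{join-thm}). If $\X$ is a round sphere or a projective space of diameter $\rho$, then $N_{<\ell}$ is equivalent to the $m$-fold join $\X^{*m}$ for $(m-1)\rho<\ell\le m\rho$. Ivanov and Xu \cite{IX} had shown that $N_{<\ell}\simeq\X$ for compact Riemannian manifolds and sufficiently small $\ell$.
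\end{itemize}
We do not treat cup products.

Here is the idea of the proofs. We first replace $N$ by the poset of formal balls $(y,s)$, with center $y$ and radius $s$. We then assign to each formal ball a contractible space: a set of arcs, the poset of cells inside the ball, or an open metric ball, coned off if necessary. The homotopy colimit is still $N$, and computing it in the other order gives a new description. For gated cells $R$ of diameter $\delta(R)$ the outcome is the recursion
\[
N_{\le\ell}(\X)\simeq\hocolim_R N_{\le\ell-\delta(R)}(R),
\]
taken along gate projections. The flag theorem is its associated graded form. For tope graphs the recursion also shows that certain quotients of $N$ are spheres, and their fundamental classes split the chain complex.

Several ingredients have predecessors. The order on formal balls \cite{EH} is the causal order that Tajima and Yoshinaga \cite{TY} use to model a single layer. Face flags index the higher Salvetti complexes \cite{BZ} and the resolution of De Concini and Salvetti \cite{DS}. When all hyperplanes have the same crossing bound, our sets of arcs reduce to the complements of $\A\otimes\R^m$. Berger \cite{Ber} compared these with the nerve for braid arrangements, and Coron and Lyskov \cite{CL} model them by weighted topes for all oriented matroids. Our recursion is a homotopical form of the face decomposition of \cite{KL}, and resembles Delucchi's diagram for the Salvetti complex \cite{Del}. The splitting is modeled on the Goresky--MacPherson formula \cite{GM} and its proof in \cite{ZZ}.

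Section \ref{prelim} fixes notation and lists the results we quote. Section \ref{balls} introduces formal balls and treats spheres. Section \ref{gated} proves the recursion and the flag theorem. Section \ref{arcs} is about arc spaces, and Section \ref{split-section} proves the splitting formula.

\subsection*{Glossary} The following symbols keep their meaning in all sections.
\begin{itemize}[leftmargin=2em]
\item $\NN^{(E)}$: the finitely supported functions $E\to\NN=\{0,1,\ldots\}$, ordered coordinatewise.
\item $|\alpha|$: the sum of the coordinates of $\alpha$; $\one_F$: the indicator function of $F\subseteq E$.
\item $\Gamma$: either $\R_{\ge0}$ or $\NN^{(E)}$. This includes $\NN$.
\item $I$: an \emph{ideal} of $\Gamma$, that is, a downward closed subset.
\item $\X$: a metric space; $R$: a cell of $\X$.
\item $X,Y$: covectors; $B,C$: topes; $F,G$: flats.
\item $\simeq$: weak homotopy equivalence.
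\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Filtered nerves and magnitude homology}

A \emph{$\Gamma$-metric space} is a nonempty set $\X$ with a symmetric function $d:\X\times\X\to\Gamma$ that vanishes exactly on the diagonal and satisfies the triangle inequality. Its balls are $\bB(y,s)=\{x\mid d(y,x)\le s\}$. A connected graph is an $\NN$-metric space.

A simplicial set $Z$ is \emph{filtered} if each simplex has a weight in $\Gamma$ and no simplicial operator raises weights. The simplices with weight in an ideal $I$ form a simplicial subset $Z_I$. We put $\gr_\alpha Z=Z_{\le\alpha}/Z_{<\alpha}$, where dividing by $\varnothing$ adds a base point. A \emph{filtered equivalence} is a map that restricts to a weak equivalence $Z_I\to Z'_I$ for every $I$. It induces weak equivalences on all quotients $Z_I/Z_{I'}$. We use the same words for chain complexes, with quasi-isomorphisms in place of weak equivalences.

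The \emph{nerve} $N=N(\X)$ has as $k$-simplices all tuples $\bx=(x_0,\ldots,x_k)\in\X^{k+1}$. Faces delete entries, degeneracies repeat them, and the weight is
\[
\ell(\bx)=\sum_{i=1}^kd(x_{i-1},x_i).
\]
Without its filtration $N$ is contractible. A face of the same weight has the same last entry, so
\[
\gr_\alpha N=\bigvee_{b\in\X}\bM_\alpha(\X)_b,
\]
where $\bM_\alpha(\X)_b$ consists of the base point and the tuples of weight $\alpha$ ending at $b$. These spaces are the \emph{magnitude homotopy types} \cite{HW,TY}. The reduced normalized chain complex of $\gr_\alpha N$ is the magnitude complex $\MC_{*,\alpha}$, with homology $\MH_{*,\alpha}$. The summand belonging to $b$ is written $\MH_{*,\alpha}(\X)_{\bullet\to b}$. Coefficients are always integral.

If $\Gamma=\NN^{(E)}$, then $|d|$ is an $\NN$-metric. Its length filtration is given by the ideals $\{\alpha\mid|\alpha|\le\ell\}$, and its layers are $\bigvee_{|\alpha|=\ell}\gr_\alpha N$. For a graph we index the spectral sequence of the length filtration so that
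\[
\EE^1_{k,\ell}=\MH_{k,\ell},\qquad d^r:\EE^r_{k,\ell}\to\EE^r_{k-1,\ell-r}.
\]
By \cite{Asa}, $\EE^2_{k,k}$ is the path homology $\PH_k$ of Grigor'yan, Lin, Muranov and Yau.

\subsection{Homotopical tools}

We identify a poset with its simplicial set of chains. Comparable order-preserving maps are homotopic. Contractible spaces are nonempty, and $\widetilde H^{-1}(\varnothing)=\ZZ$. We use three standard facts.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item\label{H1} A map of bisimplicial sets that is a weak equivalence for each fixed value of one index induces a weak equivalence of diagonals \cite[Section IV.1]{GJ}. In particular, homotopy colimits preserve objectwise weak equivalences.
\item\label{H2} A simplicial map $Z'\to Z$ is a weak equivalence if $\Delta^k\times_ZZ'$ is contractible for every simplex $\Delta^k\to Z$. Indeed, $Z'$ is the homotopy colimit of these pullbacks \cite[Section IV.5]{GJ}.
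\item\label{H3} Let $O$ be an order-preserving map from a poset $P$ to the open subsets of a topological space $Z$. If $\{p\in P\mid z\in O(p)\}$ is contractible for every $z\in Z$, then $\hocolim_PO\to Z$ is a weak equivalence \cite[Theorem A.3.1]{Lur}.
\end{enumerate}

\subsection{Arrangements and complexes of oriented matroids}\label{com}

For sign vectors $X,Y\in\{+,-,0\}^E$, let $z(X)$ be the zero set of $X$ and $\Sep(X,Y)=\{e\mid X_e=-Y_e\neq0\}$. The product $X\circ Y$ agrees with $Y$ on $z(X)$ and with $X$ elsewhere. We write $X\setminus F$ for $X$ with its entries on $F$ replaced by $0$.

For finite $E$, a \emph{complex of oriented matroids} (COM) \cite{BCK} is a nonempty set $\Lcov$ of sign vectors, called covectors, with two properties. First, $X\circ(-Y)\in\Lcov$ for all $X,Y\in\Lcov$. Second, for each $e\in\Sep(X,Y)$ some covector vanishes at $e$ and agrees with $X\circ Y$ outside $\Sep(X,Y)$. Oriented matroids \cite{OM} are the COMs containing $0$. A COM is \emph{simple} if each function $X_e$, and each product $X_eX_f$ with $e\ne f$, takes all three values on $\Lcov$.

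From now on $\Lcov$ is one of the following:
\begin{itemize}[leftmargin=2em]
\item a simple COM;
\item the set of sign vectors of the points of an open convex set $\Omega\subseteq\R^n$, with respect to distinct affine hyperplanes $(H_e)_{e\in E}$ that meet $\Omega$ and are locally finite in $\Omega$.
\end{itemize}
The covectors without zeros form the set $\T$ of \emph{topes}. The \emph{tope graph} $\G$ joins topes that differ in one coordinate. Taking for $\Omega$ the interior of the Tits cone gives the Cayley graph of any finitely generated Coxeter group \cite[Section 2.6]{AB}. We need the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=3em]
\item\label{L1} If $X,Y\in\Lcov$, then $X\circ Y$ and $X\circ(-Y)$ belong to $\Lcov$.
\item\label{L2} The path metric of $\G$ is $|d|$, where $d(B,C)=\one_{\Sep(B,C)}\in\NN^{(E)}$.
\item\label{L3} If $F=z(X)$, restriction to $F$ identifies $\Lcov_{\ge X}$ with the simple oriented matroid $\Lcov|_F$. Here the order is induced by $0<\pm$. If $\rk F$ is the rank of $\Lcov|_F$, then $\Lcov_{>X}\simeq S^{\rk F-1}$.
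\item\label{L4} For $C\in\T$ and finite $A\subseteq E$, the poset $\{X\in\Lcov\mid X_e=C_e\text{ for all }e\notin A\}$ is contractible.
\end{enumerate}
For COMs see \cite{BCK}, and \cite[Section 4.3]{OM} for the sphere. The set in \ref{L4} is again a COM, and the face poset of every COM is contractible \cite[Section 11]{BCK}. In the second case, \ref{L1}--\ref{L3} are elementary. The set in \ref{L4} then comes from finitely many hyperplanes in a smaller open convex set, so it is also a COM.

We always give $\T$ the $\NN^{(E)}$-metric $d$, so the weight of a tuple is its \emph{crossing vector}. The zero sets of covectors are the \emph{flats}. They are finite, have bounded rank, and are closed under intersection. Those contained in $F$ are the flats of the matroid underlying $\Lcov|_F$. Following \cite{Liu}, put
\[
U_j(w)=\{e\mid w_e\ge j\},\qquad \W=\{w\in\NN^{(E)}\mid U_j(w)\text{ is a flat for all }j\ge1\},
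\]
and $\kappa(w)=\sum_{j\ge1}\rk U_j(w)$ for $w\in\W$. The function $\kappa$ is strictly increasing on $\W$.

\section{Formal balls}\label{balls}

\subsection{A poset model of the nerve}

For a $\Gamma$-metric space $\X$, let $K=K(\X)$ be the set $\X\times\Gamma$ with the order
\[
(x,r)\le(y,s)\iff r+d(x,y)\le s.
\]
A chain $(y_0,s_0)\le\cdots\le(y_k,s_k)$ has weight $s_k$, so that $K_I=\X\times I$. Since $\ell(y_0,\ldots,y_k)\le s_k-s_0$, forgetting radii gives a map $\pi:K\to N$ that does not raise weights.

\begin{lemma}\label{formal}
The map $\pi:K\to N$ is a filtered equivalence.
\end{lemma}

\begin{proof}
The pullback of $K_I\to N_I$ to a simplex $(x_0,\ldots,x_k)$ is the poset $P=\{0,\ldots,k\}\times I$, in which $(i,r)\le(j,s)$ if $i\le j$ and $r+d(x_i,x_j)\le s$. Put $\lambda_i=\ell(x_0,\ldots,x_i)\in I$. The elements $(i,\lambda_i)$ form a chain of $P$. Hence, with coordinatewise minima, all three terms of
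\[
(i,r)\ \ge\ (i,\min(r,\lambda_i))\ \le\ (i,\lambda_i)
\]
are order-preserving functions of $(i,r)$. The last one factors through a chain, so $P$ is contractible. Now apply \ref{H2}.
\end{proof}

\subsection{Spheres and projective spaces}

In this subsection $\Gamma=\R_{\ge0}$, and $\X$ carries its metric topology. The simplicial set $N_{<\ell}$ is also called the $\ell_1$-Vietoris--Rips simplicial set \cite{IX}. The join $Z*Z'$ is the homotopy pushout of $Z\leftarrow Z\times Z'\to Z'$.

\begin{theorem}\label{join-thm}
Let $\rho>0$, and suppose that all open balls of $\X$ with radius in $(0,\rho]$ are contractible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0<\ell\le\rho$ we have $N_{<\ell}\simeq\X$.
\item If moreover $\X$ has diameter at most $\rho$, then for every $m\ge1$,
\[
N_{<\ell}\simeq\X^{*m},\qquad (m-1)\rho<\ell\le m\rho.
\]
An inclusion $N_{<\ell}\subseteq N_{<\ell'}$ is a weak equivalence if $\ell$ and $\ell'$ lie in the same one of these intervals, and is null-homotopic otherwise.
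\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_\ell=\X\times(0,\ell)\subseteq K$. It is the increasing union of the posets $\X\times[\varepsilon,\ell)\cong K_{<\ell-\varepsilon}$. By Lemma \ref{formal}, $\pi:P_\ell\to N_{<\ell}$ is a weak equivalence.

Let $O(y,s)$ be the open ball with center $y$ and radius $s$. This is order-preserving. Any finitely many $(y,s)$ with $x\in O(y,s)$ have the common lower bound $(x,\varepsilon)$ for small $\varepsilon>0$. So the poset of all such $(y,s)$ is contractible, and \ref{H3} gives $\hocolim_{P_\ell}O\simeq\X$. If $\ell\le\rho$, every value of $O$ is contractible, so this homotopy colimit is also equivalent to $P_\ell$. This proves (i).

For (ii), let $T(y,s)$ be a point if $s>\rho$ and empty otherwise. Then $\hocolim_{P_\ell}T$ is the poset $\X\times(\rho,\ell)\cong P_{\ell-\rho}$. The homotopy pushout of
\[
O\longleftarrow\X\times T\longrightarrow T
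\]
has the value $O(y,s)$ for $s\le\rho$, and is the cone on $O(y,s)=\X$ for $s>\rho$. All its values are contractible, so its homotopy colimit is equivalent to $P_\ell$. Homotopy colimits commute with each other. Hence $P_\ell$ is equivalent to the homotopy pushout of the projections $\X\leftarrow\X\times P_{\ell-\rho}\to P_{\ell-\rho}$, that is,
\[
N_{<\ell}\simeq\X*N_{<\ell-\rho}.
\]
These equivalences are natural in $\ell>0$. Iterating $m$ times identifies the inclusion with $\X^{*m}\to\X^{*m}*N_{<\ell'-m\rho}$. This is the identity if the last factor is empty, and is null-homotopic otherwise.
\end{proof}

Part (i) applies to a closed Riemannian manifold up to its injectivity radius. Part (ii) applies to all compact symmetric spaces of rank one, since their injectivity radius equals their diameter. For the unit sphere $S^n$, $n\ge1$, with its geodesic metric we get
\[
N_{<\ell}(S^n)\simeq S^{m(n+1)-1},\qquad (m-1)\pi<\ell\le m\pi.
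\]
For $n=1$ the same odd spheres occur, at other scales, as ordinary Vietoris--Rips complexes \cite{AA}.

\section{Gated cell structures}\label{gated}

In this section $\X$ is a $\Gamma$-metric space with $\Gamma=\NN^{(E)}$.

\subsection{Gates and cells}

A subset $R\subseteq\X$ is \emph{gated} if for each $y\in\X$ there is a point $p_R(y)\in R$ with
\[
d(y,x)=d(y,p_R(y))+d(p_R(y),x)\qquad\text{for all }x\in R.
\]
The gate $p_R(y)$ is unique, and we put $h_R(y)=d(y,p_R(y))$. Uniqueness gives $p_R=p_R\circ p_{R'}$ for gated sets $R\subseteq R'$. We also have
\begin{equation}\label{gate-ineq}
h_R(y')+d(p_R(y'),p_R(y))=d(y',p_R(y))\le d(y',y)+h_R(y).
\end{equation}
Adding the same inequality with $y,y'$ exchanged shows that $p_R$ does not increase distances.

We call $R$ \emph{self-centered}, with diameter $\delta(R)\in\Gamma$, if $\delta(R)$ is the greatest element of $\{d(x,x')\mid x'\in R\}$ for every $x\in R$. If $R$ is gated and self-centered, then
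\begin{equation}\label{in-ball}
R\subseteq\bB(y,s)\iff h_R(y)+\delta(R)\le s.
\end{equation}
If $R\subsetneq R'$ are two such sets, taking $y\in R'\setminus R$ and $s=\delta(R')$ shows that
\begin{equation}\label{strict}
\delta(R)<\delta(R').
\end{equation}

\begin{definition}\label{gcs}
A \emph{gated cell structure} on $\X$ is a family $\cR$ of gated self-centered subsets, called \emph{cells}, with the following property. For all $\Y\in\cR\cup\{\X\}$, $y\in\Y$ and $s\in\Gamma$, the poset of cells contained in $\Y\cap\bB(y,s)$ is contractible.
\end{definition}

Taking $s=0$ shows that all singletons are cells. Each cell $R$ inherits the gated cell structure $\cR_{\le R}$. We attach to $R$ the pointed simplicial set
\[
\bS_R=\cR_{\le R}/\cR_{<R}.
\]
It is the suspension of $\cR_{<R}$, and is $S^0$ for a singleton. It need not be a sphere.

\subsection{The recursion}

Define a filtered simplicial set $H$ as follows. A $k$-simplex is
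\[
(R_0\subseteq\cdots\subseteq R_k;\ x_0,\ldots,x_k),\qquad R_i\in\cR,\quad x_i\in R_k,
\]
and its weight is $\delta(R_k)+\ell(\bx)$. A simplicial operator acts on both lists, and then projects the points to the largest remaining cell. With $I-\delta=\{\alpha\in\Gamma\mid\alpha+\delta\in I\}$, this is the Bousfield--Kan model
\[
H_I=\hocolim_{R\in\cR^{\mathrm{op}}}N(R)_{I-\delta(R)}.
\]

\begin{theorem}\label{recursion}
For every gated cell structure there are filtered equivalences $N(\X)\xleftarrow{\ \phi\ }Z\xrightarrow{\ \psi\ }H$.
\end{theorem}

\begin{proof}
Consider the bisimplicial set whose $(p,q)$-simplices are
\[
\bigl(R_0\subseteq\cdots\subseteq R_p;\ (y_0,s_0)\le\cdots\le(y_q,s_q)\bigr)\qquad\text{with }R_p\subseteq\bB(y_0,s_0).
\]
It is well defined because $(y,s)\le(y',s')$ implies $\bB(y,s)\subseteq\bB(y',s')$. Give this simplex the weight $s_q$, and let $Z$ be the diagonal. Fix an ideal $I$.

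For fixed $q$, the fiber over a $q$-simplex of $K_I$ is the poset of cells in $\bB(y_0,s_0)$, which is contractible. By \ref{H1}, $Z_I\to K_I$ is a weak equivalence. Composing with $\pi$ gives $\phi$.

For fixed $p$, the fiber over a chain with largest cell $R$ is, by \eqref{in-ball}, the poset
\[
K_I^R=\{(y,s)\in K_I\mid h_R(y)+\delta(R)\le s\}.
\]
Define $\theta:K^R_I\to K(R)_{I-\delta(R)}$ and a map $\iota$ in the opposite direction by
\[
\theta(y,s)=\bigl(p_R(y),\,s-h_R(y)-\delta(R)\bigr),\qquad\iota(x,r)=(x,r+\delta(R)).
\]
Both preserve order, the first by \eqref{gate-ineq}. We have $\theta\iota=\id$ and $\iota\theta\le\id$, so $\theta$ is a homotopy equivalence. By Lemma \ref{formal}, the map $\pi\theta:K_I^R\to N(R)_{I-\delta(R)}$ is a weak equivalence. It is given by $(y,s)\mapsto p_R(y)$. It is natural in $R$, since $p_R=p_Rp_{R'}$ for $R\subseteq R'$. Therefore
\[
\psi\bigl(R_\bullet;(y_\bullet,s_\bullet)\bigr)=\bigl(R_\bullet;\ p_{R_k}(y_0),\ldots,p_{R_k}(y_k)\bigr)
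\]
is a simplicial map, and it is a weak equivalence $Z_I\to H_I$ by \ref{H1}.
\end{proof}

\subsection{The flag theorem}

\begin{theorem}\label{flag-thm}
Let $\X$ have a gated cell structure. For all $\alpha\in\Gamma$ and $b\in\X$,
\[
\bM_\alpha(\X)_b\simeq\bigvee_{\substack{R_1\supseteq\cdots\supseteq R_m\supsetneq\{b\}\\ \delta(R_1)+\cdots+\delta(R_m)=\alpha}}\bS_{R_1}\wedge\cdots\wedge\bS_{R_m}.
\]
The wedge runs over weakly decreasing sequences of cells. The empty sequence contributes $S^0$ when $\alpha=0$.
\end{theorem}

\begin{proof}
Call $y_k$, respectively $x_k$, the terminal point of a $k$-simplex of $Z$, respectively $H$. A face of the same weight has the same terminal point. For $Z$, this holds because $s_{k-1}=s_k$ forces $y_{k-1}=y_k$. For $H$, \eqref{strict} shows that a face of the same weight has the same largest cell, and then the claim is the one for $N(R_k)$. So $\gr_\alpha Z$ and $\gr_\alpha H$ are wedges over the terminal point.

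The map $\phi$ preserves terminal points. The formula for $\theta$ shows that $\psi$ lowers the weight by at least $h_{R_k}(y_k)$. If it preserves the weight, then $y_k\in R_k$, and it preserves the terminal point. Hence $\gr_\alpha\phi$ and $\gr_\alpha\psi$ are wedges of maps indexed by $b$. Each of these maps is a retract of a weak equivalence, and so is a weak equivalence.

In $\gr_\alpha H$, every face that changes the largest cell is the base point. Sorting the simplices with terminal point $b$ by their largest cell, we obtain
\[
\bM_\alpha(\X)_b\simeq\bigvee_{R\ni b,\ \delta(R)\le\alpha}\bS_R\wedge\bM_{\alpha-\delta(R)}(R)_b.
\]
The term $R=\{b\}$ is $S^0$ if $\alpha=0$ and a point otherwise. All other cells have $\delta(R)\ne0$. The theorem follows by induction on $|\alpha|$, applied to the spaces $R$.
\end{proof}

\subsection{Tope graphs}

Let $\Lcov$ be as in Section \ref{com}. For $X\in\Lcov$ put $\T_X=\{C\in\T\mid X\le C\}$.

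\begin{proposition}\label{tope-cells}
The sets $\T_X$ form a gated cell structure on $\T$, with $\delta(\T_X)=\one_{z(X)}$ and $\bS_{\T_X}\simeq S^{\rk z(X)}$.
\end{proposition}

\begin{proof}
By \ref{L1}, the tope $X\circ C$ is the gate of $C$ in $\T_X$. Elements of $\T_X$ agree outside $z(X)$, and each $C\in\T_X$ differs from $X\circ(-C)\in\T_X$ on all of $z(X)$. So $\T_X$ is self-centered with diameter $\one_{z(X)}$, and $\T_X\subseteq\T_Y$ if and only if $Y\le X$. Now \ref{L3} identifies $\bS_{\T_X}$.

We have $\T_X\subseteq\bB(C,s)$ exactly when $X$ agrees with $C$ outside $U_1(s)$. For $C\in\T_Y$, we have $\T_X\subseteq\T_Y\cap\bB(C,s)$ exactly when $X$ agrees with $C$ outside $z(Y)\cap U_1(s)$. Both posets are contractible by \ref{L4}.
\end{proof}

\begin{corollary}\label{tope-spheres}
If $B\setminus U_j(\alpha)\in\Lcov$ for all $j\ge1$, then $\bM_\alpha(\T)_B\simeq S^{\kappa(\alpha)}$. Otherwise $\bM_\alpha(\T)_B$ is contractible. In particular, $\MH_{k,\alpha}=0$ unless $\alpha\in\W$ and $k=\kappa(\alpha)$.
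\end{corollary}

\begin{proof}
A cell containing $B$ is $\T_{B\setminus F}$ for a unique $F$ with $B\setminus F\in\Lcov$. If $F_1\supseteq\cdots\supseteq F_m\ne\varnothing$ and $\sum_j\one_{F_j}=\alpha$, then $F_j=U_j(\alpha)$. So the wedge in Theorem \ref{flag-thm} has one term or none.
\end{proof}

For oriented matroids, passing to homology recovers \cite[Theorem 6.1]{Koi2}, whose realizable case is due to \cite{Koi1,Liu}.

\subsection{Buildings}

Let $\X$ be the chamber graph of a building of type $(W,S)$ with $S$ finite. Write $l$ for the length function of $W$. A subset $J\subseteq S$ is \emph{spherical} if $W_J$ is finite, and then $w_J$ is the longest element of $W_J$. We recall the following from \cite[Chapters 2, 4 and 5]{AB}.
\begin{itemize}[leftmargin=2em]
\item The distance between two chambers is the length of their Weyl distance. A residue of type $J$ is gated and is a building of type $(W_J,J)$. The Weyl distances from a fixed chamber to its chambers fill a coset $wW_J$.
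\item For spherical $J$, each coset $wW_J$ has a unique longest element. The set $D(w)=\{s\in S\mid l(ws)<l(w)\}$ is spherical, and $w$ is the longest element of $wW_{D(w)}$.
\item (Solomon--Tits) The proper subresidues of a residue $R$ of spherical type $J\neq\varnothing$ form a poset equivalent to a wedge of $(|J|-1)$-spheres. There is one sphere for each chamber of $R$ opposite to a given one. The reduced homology is the \emph{Steinberg module} $\St(R)$.
\end{itemize}

\begin{theorem}\label{building-thm}
The residues of spherical type form a gated cell structure on $\X$. Every $\bM_\ell(\X)_b$ is equivalent to a wedge of spheres, and
\[
\MH_{k,\ell}(\X)_{\bullet\to b}\cong\bigoplus\St(R_{J_1}(b))\otimes\cdots\otimes\St(R_{J_m}(b)).
\]
Here $R_J(b)$ is the residue of type $J$ containing $b$. The sum runs over spherical sets $J_1\supseteq\cdots\supseteq J_m\ne\varnothing$, $m\geq0$, with $\sum_i|J_i|=k$ and $\sum_il(w_{J_i})=\ell$.
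\end{theorem}

\begin{proof}
A residue of spherical type $J$ is self-centered with diameter $l(w_J)$. Since cells are buildings, it is enough to show that the poset $P_r$ of cells in a ball $\bB(c,r)$ is contractible. We use induction on $r$, for all buildings at once. The poset $P_0$ is a point.

Let $r\ge1$ and let $R\in P_r\setminus P_{r-1}$ have type $J$. The longest Weyl distance $w$ from $c$ to $R$ has length $r$, and $J\subseteq D(w)\ne\varnothing$. Let $\widehat R\supseteq R$ be the residue of type $D(w)$. Then $\widehat R\in P_r\setminus P_{r-1}$. If $R\subseteq R'$ both lie in $P_r\setminus P_{r-1}$, they have the same $w$ by uniqueness of the longest element, so $\widehat R=\widehat{R'}$.

It follows that the order complex of $P_r$ is the union of that of $P_{r-1}$ with the cones $\cR_{\le\widehat R}$, and that distinct cones meet only inside $P_{r-1}$. By the gate property, $\cR_{\le\widehat R}\cap P_{r-1}$ is the poset of cells of the building $\widehat R$ in the ball of radius $\delta(\widehat R)-1$ about $p_{\widehat R}(c)$. This radius lies between $0$ and $r-1$, so the intersection is contractible by induction. Hence $P_r\simeq P_{r-1}$.

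The remaining statements follow from Theorem \ref{flag-thm} and the Solomon--Tits theorem.
\end{proof}

\begin{example}
The incidence graph of a finite generalized $n$-gon, $n\ge2$, is bipartite of girth $2n$ and self-centered of diameter $n$. Its edges are gated, and its balls of radius less than $n$ induce trees. So the vertices, the edges and the whole graph form a gated cell structure. If there are $v$ vertices and $e$ edges, Theorem \ref{flag-thm} shows that the magnitude homology is free, with
\[
\sum_{k,\ell}\operatorname{rank}\MH_{k,\ell}\,u^kq^\ell=\Bigl(v+\frac{2e\,uq}{1-uq}\Bigr)\frac1{1-(e-v+1)u^2q^n}.
\]
This covers the Heawood graph and the Tutte--Coxeter graph.
\end{example}

\section{Real arc spaces}\label{arcs}

Let $\A=\{\ker\varphi_e\}_{e\in E}$ be a finite central arrangement in a real vector space $V$ of dimension $n$, and let $N=N(\T)$. An \emph{arc} is a formal series $\gamma=\sum_{j\ge0}x_jt^j\in V[[t]]$. We give $V[[t]]$ the product topology. Put
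\[
\ord\gamma=(\ord_t\varphi_e(\gamma))_{e\in E}\in(\NN\cup\{\infty\})^E,\qquad J_I=\{\gamma\mid\ord\gamma\in I\}
\]
for an ideal $I\subseteq\NN^E$.

\subsection{An open cover}

If $\ord\gamma$ is finite, the signs of the leading coefficients of the series $\varphi_e(\gamma)$ form a tope $\sgn\gamma$. It is the chamber containing $\sum_{j\le m}x_j\varepsilon^j$ for large $m$ and small $\varepsilon>0$. For $(C,w)\in K(\T)$ let
\[
O(C,w)=\{\gamma\mid\ord\gamma\text{ is finite and }(\sgn\gamma,\ord\gamma)\le(C,w)\}.
\]
Explicitly, $\gamma\in O(C,w)$ if and only if for every $e\in E$,
\begin{equation}\label{open-cond}
\varphi_e(x_j)\ne0\text{ for some }j<w_e,\quad\text{or}\quad C_e\,\varphi_e(x_{w_e})>0.
\end{equation}
In particular $O(C,w)$ is open. The next proof follows the one for configuration spaces in \cite{Ber,BFV}.

\begin{lemma}\label{O-contractible}
The set $O(C,w)$ is contractible.
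\end{lemma}

\begin{proof}
Fix a point $a$ of the chamber $C$, and let $m=\max_ew_e$. For $j=m,m-1,\ldots,0$ in turn, move $x_j$ along a segment to $a$. We check that step $j$ preserves \eqref{open-cond}. If $w_e<j$, the condition does not involve $x_j$. If $w_e>j$, its second alternative holds because $x_{w_e}=a$ already. If $w_e=j$, the first alternative is unaffected, and the second is a convex condition satisfied by $a$. At the end $x_0=\cdots=x_m=a$, and we scale the other coefficients to zero.
\end{proof}

\subsection{The Laplace transform}

Choose a point $a_C$ in each chamber $C$. A point of the simplex $(C_0,\ldots,C_k)$ of $|N|$ is a sequence $0=s_0\le s_1\le\cdots\le s_{k+1}=1$. Let $c:[0,1]\to V$ be the step function equal to $a_{C_i}$ on $(s_i,s_{i+1})$, and send the point to the arc
\[
\int_0^1e^{st}c(s)\,ds=\sum_{j\ge0}\frac{t^j}{j!}\int_0^1s^jc(s)\,ds.
\]
This is compatible with faces and degeneracies, so it defines a continuous map $\Lambda:|N|\to V[[t]]$. The following is a form of Descartes' rule of signs.

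\begin{lemma}\label{descartes}
If $(C_0,\ldots,C_k)$ has crossing vector $w$, then $\Lambda$ maps this closed simplex into $O(C_k,w)$.
\end{lemma}

\begin{proof}
Fix $e$. Let $g(s)$ be the product of the factors $s-s_i$ over all $i$ with $e\in\Sep(C_{i-1},C_i)$. It is monic of degree $w_e$. On $(s_i,s_{i+1})$ it has the sign $(C_i)_e(C_k)_e$. Therefore
\[
(C_k)_e\int_0^1g(s)\,\varphi_e(c(s))\,ds>0.
\]
If the moments of $\varphi_e\circ c$ of order less than $w_e$ vanish, this integral is the moment of order $w_e$. This is \eqref{open-cond}.
\end{proof}

\begin{theorem}\label{arc-thm}
For every ideal $I\subseteq\NN^E$, the map $\Lambda$ restricts to a weak equivalence $|N_I|\to J_I$.
\end{theorem}

\begin{proof}
Lemma \ref{descartes} gives $\Lambda(|N_I|)\subseteq J_I$. If $(C_0,w_0)\le\cdots\le(C_k,w_k)\le p$ in $K$, then $(C_k,\ell(C_0,\ldots,C_k))\le p$. So the lemma also gives $\Lambda\pi(|K_{\le p}|)\subseteq O(p)$. We obtain a commutative square
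\[
\xymatrix{
{\hocolim_{p\in K_I}|K_{\le p}|}\ar[r]\ar[d]&{\hocolim_{p\in K_I}O(p)}\ar[d]\\
|K_I|\ar[r]^{\Lambda\pi}&J_I.}
\]
The top map is a weak equivalence because $K_{\le p}$ and $O(p)$ are contractible. The left map is one by \ref{H1}, since the $p$ for which $K_{\le p}$ contains a given chain form a poset with a least element. The right map is one by \ref{H3}, since $\{p\in K_I\mid\gamma\in O(p)\}$ has the least element $(\sgn\gamma,\ord\gamma)$. Hence $\Lambda\pi$ is a weak equivalence, and Lemma \ref{formal} finishes the proof.
\end{proof}

For example, the tuples that cross each hyperplane at most once form a model of the complexified complement of $\A$.

\subsection{Jets and contact loci}

Put $f=\prod_e\varphi_e$ and $V_\ell=V[t]/t^{\ell+1}V[t]$. The real points of the $\ell$-th jet scheme of $\{f=0\}$ and of the $\ell$-th contact locus of $f$ are
\[
\mathcal J_\ell=\{\gamma\in V_\ell\mid f(\gamma)\equiv0\bmod t^{\ell+1}\},\qquad\mathcal X_\ell=\{\gamma\in V_\ell\mid\ord_tf(\gamma)=\ell\}.
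\]

\begin{corollary}
For every $\ell\in\NN$,
\[
N_{\le\ell}(\G)\simeq V_\ell\setminus\mathcal J_\ell,\qquad\MH_{k,\ell}(\G)\cong H_c^{n(\ell+1)-k}(\mathcal X_\ell).
\]
\end{corollary}

\begin{proof}
We have $\ord_tf(\gamma)=|\ord\gamma|$. Put $U=V_\ell\setminus\mathcal J_\ell$. The pair $(J_{\le\ell},J_{<\ell})$ is the product of $(U,U\setminus\mathcal X_\ell)$ with a vector space, and is equivalent to $(N_{\le\ell},N_{<\ell})$ by Theorem \ref{arc-thm}. Now apply Alexander--Lefschetz duality to the closed semialgebraic subset $\mathcal X_\ell$ of the oriented manifold $U$.
\end{proof}

Taking Euler characteristics, the magnitude of $\G$ is $\sum_\ell(-1)^{n(\ell+1)}\chi_c(\mathcal X_\ell)q^\ell$. This is the motivic zeta function $\sum_\ell[\mathcal X_\ell]\,\mathbb L^{-n(\ell+1)}q^\ell$ evaluated on real points, where the affine line $\mathbb L$ has $\chi_c(\R)=-1$. Thus the realizable case of \cite[Theorem A]{Koi2} is the Euler characteristic of Theorem \ref{arc-thm}.

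\section{The splitting formula}\label{split-section}

We return to an arbitrary $\Lcov$ as in Section \ref{com}. Let $N=N(\T)$, and let $\bC$ be its normalized chain complex, filtered by crossing vectors. For $w\in\W$ put
\[
w^-=w-\one_{U_1(w)}.
\]
Then $U_j(w^-)=U_{j+1}(w)$. So $w^-\in\W$ and $\kappa(w)=\rk U_1(w)+\kappa(w^-)$.

\subsection{Spherical quotients}

For a filtered simplicial set $Z$, let $Z^{\ge w}$ be its quotient by the simplices whose weight is not $\ge w$. In the situation of Section \ref{arcs}, the arcs with $\ord\gamma\ge w$ form a linear subspace of codimension $\kappa(w)$. This suggests the next lemma, which needs no realization.

\begin{lemma}\label{thom}
For $w\in\W$ we have $N^{\ge w}\simeq S^{\kappa(w)}$.
\end{lemma}

\begin{proof}
We use induction on $|w|$. For $w=0$ the claim says that $N$ is contractible. Otherwise let $F=U_1(w)$. Restriction to $F$ maps $\T$ onto the tope set $\T|_F$ of $\Lcov|_F$. The pullback of $N(\T)\to N(\T|_F)$ to a simplex is the nerve of a preorder equivalent to a chain, so it is contractible. Whether a crossing vector is $\ge w$ depends only on its restriction to $F$. Applying \ref{H2} to both members of the pair gives $N(\T)^{\ge w}\simeq N(\T|_F)^{\ge w}$.

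We may therefore assume that $\Lcov$ is an oriented matroid and $F=E$. Use Theorem \ref{recursion} with the cells of Proposition \ref{tope-cells}. A simplex of $H$ with largest cell $\T_X$ has weight supported on $z(X)$. So its weight is $\ge w$ if and only if $X=0$ and $\ell(\bx)\ge w^-$. Hence
\[
N^{\ge w}\simeq H^{\ge w}=\bS_{\T}\wedge N^{\ge w^-}\simeq S^{\rk F}\wedge S^{\kappa(w^-)}.\qedhere
\]
\end{proof}

Let $Q(w)$ be the reduced normalized chain complex of $N^{\ge w}$. It is the quotient of $\bC$ with basis the nondegenerate tuples of crossing vector $\ge w$, and it contains $\MC_{*,w}$ as a subcomplex. The projections $Q(v)\to Q(w)$ for $v\le w$ make $Q$ a functor on $\W$. Let $Q_0$ be the functor with $Q_0(w)=\ZZ$ in degree $\kappa(w)$, and with all maps $Q_0(v)\to Q_0(w)$ zero for $v<w$.

\begin{lemma}\label{diagram-split}
There is a natural transformation $Q_0\to Q$ that is a quasi-isomorphism at every $w\in\W$.
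\end{lemma}

\begin{proof}
The complex $Q(w)/\MC_{*,w}$ is a directed union of finite iterated extensions of complexes $\MC_{*,u}$ with $u>w$. By Corollary \ref{tope-spheres}, these have no homology in degrees $\le\kappa(w)$. So $\MH_{\kappa(w),w}\to H_{\kappa(w)}(Q(w))$ is surjective. By Lemma \ref{thom}, some cycle $\zeta_w\in\MC_{\kappa(w),w}$ generates $H_*(Q(w))\cong\ZZ$. It maps to zero in $Q(u)$ for every $u>w$. Hence $1\mapsto\zeta_w$ is natural.
\end{proof}

\subsection{The splitting formula}

Intervals are now taken in $\W$. The map $v\mapsto(U_j(v))_j$ is an isomorphism
\begin{equation}\label{interval}
[w^-,w]\cong\prod_{j\ge1}\,[U_{j+1}(w),U_j(w)]
\end{equation}
onto a product of intervals of flats. This is a finite geometric lattice. In the notation of \cite{Liu}, it is the lattice of flats of the initial matroid $M_w$ restricted to $U_1(w)$.

\begin{definition}
For $w\in\W$, let $P_w$ be the free abelian group on the chains $(v_0<\cdots<v_p)$ in $[w^-,w]$ with $v_p=w$. Such a chain has degree $\kappa(w)-p$ and weight $v_0$. The differential is
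\[
(v_0<\cdots<v_p)\longmapsto\sum_{i=0}^p(-1)^i\sum_u\,(v_0<\cdots<v_{i-1}<u<v_i<\cdots<v_p),
\]
where $u$ runs over the elements of $[w^-,w]$ that fit in the indicated place.
\end{definition}

Thus $P_w$ is the augmented cochain complex of $[w^-,w)$, regraded and filtered by the least element. It is acyclic for $w\ne0$, and $P_0=\ZZ$.

\begin{theorem}\label{splitting}
There are filtered equivalences of chain complexes
\[
\bC\longrightarrow\mathbf T\longleftarrow\bigoplus_{w\in\W}P_w.
\]
\end{theorem}

\begin{proof}
Call a chain $\sigma=(v_0<\cdots<v_p)$ in $\W$ \emph{short} if $v_p^-\le v_0$, that is, if all coordinates of $v_p-v_0$ are at most $1$. Subchains of short chains are short. Moreover $p\le\rk U_1(v_p)$, so $p$ is bounded.

For $\Phi=Q$ or $\Phi=Q_0$ put
\[
T(\Phi)=\bigoplus_{\sigma\text{ short}}\Phi(v_p),
\]
where the summand of $\sigma$ has its degrees lowered by $p$ and has weight $v_0$. For an element $c=(c_\sigma)$ define
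\[
(Dc)_\sigma=(-1)^p\partial c_\sigma+\sum_{i=0}^p(-1)^ic_{\sigma\setminus v_i}.
\]
Here the term $i=p$ is transported along $\Phi(v_{p-1})\to\Phi(v_p)$, and the sum is omitted for $p=0$. The element $Dc$ has finite support, because lower intervals of $\W$ are finite and an element of $\Phi(v)$ has nonzero image in only finitely many $\Phi(u)$. This is the usual cochain differential with coefficients in a functor, so $D^2=0$. It does not raise weights.

Since the maps of $Q_0$ vanish, sorting chains by their last element gives $T(Q_0)=\bigoplus_wP_w$. Put $\mathbf T=T(Q)$. Lemma \ref{diagram-split} gives a map $T(Q_0)\to\mathbf T$. The projections $\bC\to Q(v)$, placed on the one-element chains, give a chain map $\eta:\bC\to\mathbf T$. Neither map raises weights. Every ideal is a directed union of finite ideals, and these are built by adding one element at a time. So it suffices to show that both maps are quasi-isomorphisms on $\gr_v$ for each $v\in\NN^{(E)}$.

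The complex $\gr_vT(\Phi)$ is the sum over the short chains with $v_0=v$. It has a finite filtration by $p$, whose quotients are direct sums of shifted values of $\Phi$. By Lemma \ref{diagram-split}, $\gr_vT(Q_0)\to\gr_v\mathbf T$ is a quasi-isomorphism.

The constructions of $Q$, $\mathbf T$ and $\eta$ apply equally to every subquotient $\bC_I/\bC_{I'}$ in place of $\bC$. They preserve directed unions and the short exact sequences between these subquotients, also after taking $\gr_v$. By the five lemma we may therefore replace $\bC$ by $\MC_{*,\alpha}$, placed in the single weight $\alpha$. Then $Q(u)=\MC_{*,\alpha}$ for $u\le\alpha$, and $Q(u)=0$ otherwise.

If $\alpha\notin\W$, then $\MC_{*,\alpha}$ is acyclic by Corollary \ref{tope-spheres}, and so are both sides of $\gr_v\eta$. Suppose that $\alpha\in\W$. For $v=\alpha$ the map $\gr_v\eta$ is the identity. For $v\neq\alpha$ its source is zero, and its target is zero unless $v\in\W$ and $v<\alpha$. In that case define $v^+$ by $v^+_e=\min(\alpha_e,v_e+1)$. Its level sets are $U_1(\alpha)$ and $U_j(\alpha)\cap U_{j-1}(v)$ for $j\ge2$. These are flats, so $v^+\in\W$, and $v<v^+$. The target is, up to signs and a shift, the tensor product of $\MC_{*,\alpha}$ with the augmented cochain complex of $(v,v^+]$. This finite poset has a greatest element, so the target is acyclic.
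\end{proof}

For a chain $\F$ of distinct nonempty flats, possibly the empty chain, write $P_\F=P_w$ with $w=\sum_{F\in\F}\one_F$.

\begin{corollary}\label{all-pages}
Let $\G$ be the tope graph of $\Lcov$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Filter $P_\F$ by $|v_0|$, and give a variable $x_F$ the bidegree $(\rk F,|F|)$. For all $r\ge1$, compatibly with the differentials,
\[
\EE^r(\G)\cong\bigoplus_\F\EE^r(P_\F)\otimes\ZZ[x_F\mid F\in\F],
\]
where the differentials on the right act on the first factor.
\item For every nonempty ideal $I$,
\[
\widetilde H_k(N_I)\cong\bigoplus_{w\in\W\setminus I}\widetilde H^{\kappa(w)-k-2}\bigl([w^-,w)\setminus I\bigr).
\]
\end{enumerate}
In particular, the magnitude-path spectral sequence and the blurred magnitude homology of the tope graph of a simple oriented matroid depend only on the underlying matroid.
\end{corollary}

\begin{proof}
(i) Each $w\in\W$ is uniquely a sum $\sum_{F\in\F}m_F\one_F$ over a chain $\F$, with all $m_F\ge1$. Increasing $m_F$ by one inserts a one-point factor in \eqref{interval}. It shifts the degrees of $P_w$ by $\rk F$ and the weights by $\one_F$.

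(ii) As $N$ is contractible, $\widetilde H_k(N_I)\cong H_{k+1}(\bC/\bC_I)$. The quotient $P_w/(P_w)_I$ vanishes for $w\in I$. Otherwise it is the augmented cochain complex of $[w^-,w)\setminus I$, with the $j$-simplices in degree $\kappa(w)-j-1$.
\end{proof}

\subsection{Path homology}

A flat is \emph{cyclic} if it is a union of circuits. Let $\mathcal Z$ be the poset of cyclic flats, including $\varnothing$.

\begin{theorem}\label{path-thm}
The reduced path homology of the tope graph is
\[
\widetilde{\PH}_k(\G)\cong\bigoplus_{\varnothing\ne F\in\mathcal Z}\widetilde H^{\rk F-k-2}\bigl((\varnothing,F)_{\mathcal Z}\bigr).
\]
\end{theorem}

\begin{proof}
Let $I$ be the set of $\alpha$ such that $U_1(\alpha)$ is an independent flat. Subsets of independent flats are independent flats. So $I$ is an ideal, and $I=\{w\in\W\mid\kappa(w)=|w|\}$. Filter $N_I$ by length. By Corollary \ref{tope-spheres}, its first page lies on the diagonal $k=\ell$ and maps isomorphically onto the diagonal of $\EE^1(\G)$. Hence $\PH_k(\G)\cong H_k(N_I)$.

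Apply Corollary \ref{all-pages}(ii). For $w\in\W\setminus I$, the poset $[w^-,w)\setminus I$ consists of those $v$ for which $U_1(v)$ is dependent. Suppose that $U_2(w)\ne\varnothing$. Write $v=(G,v')$ according to \eqref{interval}, with $G=U_1(v)$. Then $v'$ ranges over a lattice whose least element $\hat0$ differs from its greatest. The inequalities $(G,v')\ge(G,\hat0)\le(U_1(w),\hat0)$ contract the poset.

Only the weights $w=\one_F$ remain. Writing $\mathcal D_F$ for the poset of dependent flats properly contained in $F$, we get
\begin{equation}\label{dependent}
\widetilde{\PH}_k(\G)\cong\bigoplus_{F\text{ dependent}}\widetilde H^{\rk F-k-2}(\mathcal D_F).
\end{equation}
The union $\cyc G$ of the circuits in a flat $G$ is a cyclic flat, since it is obtained by removing the coloops of $G$. It is nonempty exactly when $G$ is dependent. If $F$ is not cyclic, then $G\supseteq\cyc G\subseteq\cyc F$ contracts $\mathcal D_F$. If $F$ is cyclic, then $\cyc$ is a deformation retraction of $\mathcal D_F$ onto $(\varnothing,F)_{\mathcal Z}$.
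\end{proof}

Every finite lattice is the lattice of cyclic flats of a transversal matroid \cite{BM}. The proof below uses a direct variant of that construction, which produces a simple matroid.

\begin{corollary}
Every finitely generated abelian group is a direct summand of $\PH_k(\G)=\EE^2_{k,k}(\G)$ for some $k$ and the tope graph $\G$ of some finite central real arrangement.
\end{corollary}

\begin{proof}
Choose a finite simplicial complex $\Sigma$, not a simplex, with $\widetilde H^2(\Sigma)$ the given group. Let $V^*$ have a basis consisting of the facets of $\Sigma$ and two more elements. For a vertex $i$, let $V_i^*$ be spanned by the two extra elements and the facets that do not contain $i$. For a nonempty vertex set $\tau$, we have $\sum_{i\in\tau}V_i^*\ne V^*$ if and only if $\tau\in\Sigma$.

Choose a set $E_i$ of $\dim V_i^*+1$ vectors in $V_i^*$, all the available coordinates being algebraically independent. Then $E_i$ is dependent and spans $V_i^*$. No two vectors of $E=\bigsqcup_iE_i$ are proportional, so they define an arrangement in $V$.

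For $A\subseteq E$, let $V_A^*$ be the sum of the $V_i^*$ with $A\cap E_i\ne\varnothing$. By genericity and Hall's theorem, $A$ is independent if and only if $|A'|\le\dim V^*_{A'}$ for all $A'\subseteq A$. A circuit $A$ therefore has $\rk A=|A|-1\ge\dim V_A^*$, so it spans $V_A^*$. Hence every dependent flat contains some $E_i$.

Thus $\mathcal D_E$ is covered by the upper sets $\{G\in\mathcal D_E\mid G\supseteq E_i\}$. Their intersection over $i\in\tau$ has a least element if $\tau\in\Sigma$, and is empty otherwise. By the nerve theorem $\mathcal D_E\simeq\Sigma$. Now take the summand $F=E$ in \eqref{dependent}.
\end{proof}

\subsection{Example: Even cycles}

Take $n\ge3$ lines through the origin of $\R^2$, so that $\G$ is the cycle of length $2n$. The elements of $\W$ are $w=a\one_E+b\one_{\{i\}}$, with $\kappa(w)=2a+b$. Each interval $[w^-,w]$ has rank at most two, so $\EE^1(P_w)$ can be read off directly. Recall that $P_w$ is acyclic for $w\ne0$.

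If $b>0$, then $[w^-,w]$ is a two-element chain for $a=0$ and a square for $a>0$. Each element contributes one copy of $\ZZ$ to $\EE^1(P_w)$. The differential $d^1$ cancels the copy at $w$ against the one at $w-\one_{\{i\}}$. In the square, the other two copies have consecutive lengths, so by acyclicity $d^1$ cancels them too. Thus $\EE^2(P_w)=0$.

If $b=0$ and $a\ge1$, then $[w^-,w]$ is the lattice of flats of the arrangement. The page $\EE^1(P_w)$ consists of $\ZZ$, $\ZZ^n$ and $\ZZ^{n-1}$ in the bidegrees
\[
(2a,\,an),\qquad(2a-1,\,(a-1)n+1),\qquad(2a-2,\,(a-1)n).
\]
Acyclicity forces $d^1:\ZZ^n\to\ZZ^{n-1}$ to be onto, and $d^{n-1}$ to map the first group isomorphically onto its kernel. Consequently, for $2\le r\le n-1$,
\[
\EE^r_{k,\ell}(\G)\cong\begin{cases}
\ZZ,&(k,\ell)=(2a,an)\text{ or }(2a+1,an+1)\text{ with }a\ge0,\\
0,&\text{otherwise},
\end{cases}
\]
and $\EE^n(\G)$ is a single $\ZZ$ in bidegree $(0,0)$.

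\begin{thebibliography}{BLSWZ99}

\bibitem[AB08]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[AA17]{AA} M. Adamaszek and H. Adams, \emph{The Vietoris--Rips complexes of a circle}, Pacific J. Math. 290 (2017), 1--40.

\bibitem[Asa23]{Asa} Y. Asao, \emph{Magnitude homology and path homology}, Bull. Lond. Math. Soc. 55 (2023), 375--398.

\bibitem[BCK18]{BCK} H.-J. Bandelt, V. Chepoi and K. Knauer, \emph{COMs: complexes of oriented matroids}, J. Combin. Theory Ser. A 156 (2018), 195--237.

\bibitem[Ber97]{Ber} C. Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. 202 (1997), 37--52.

\bibitem[BLSWZ99]{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, \emph{Oriented matroids}, second edition, Cambridge University Press, 1999.

\bibitem[BZ92]{BZ} A. Bj\"orner and G. M. Ziegler, \emph{Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. 5 (1992), 105--149.

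\bibitem[BM08]{BM} J. E. Bonin and A. de Mier, \emph{The lattice of cyclic flats of a matroid}, Ann. Comb. 12 (2008), 155--170.

\bibitem[BFV07]{BFV} M. Brun, Z. Fiedorowicz and R. M. Vogt, \emph{On the multiplicative structure of topological Hochschild homology}, Algebr. Geom. Topol. 7 (2007), 1633--1650.

\bibitem[CL26]{CL} B. Coron and D. Lyskov, \emph{Presheaf structures governed by oriented matroids and pseudohyperplane arrangements}, arXiv:2610.31837.

\bibitem[DS00]{DS} C. De Concini and M. Salvetti, \emph{Cohomology of Coxeter groups and Artin groups}, Math. Res. Lett. 7 (2000), 213--232.

\bibitem[Del10]{Del} E. Delucchi, \emph{Combinatorics of covers of complexified hyperplane arrangements}, in: Arrangements, local systems and singularities, Progr. Math. 283, Birkh\"auser, 2010.

\bibitem[EH98]{EH} A. Edalat and R. Heckmann, \emph{A computational model for metric spaces}, Theoret. Comput. Sci. 193 (1998), 53--73.

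\bibitem[GJ99]{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial homotopy theory}, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem[GM88]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HR24]{HR} R. Hepworth and E. Roff, \emph{Bigraded path homology and the magnitude-path spectral sequence}, arXiv:2404.06689.

\bibitem[HW17]{HW} R. Hepworth and S. Willerton, \emph{Categorifying the magnitude of a graph}, Homology Homotopy Appl. 19 (2017), no. 2, 31--60.

\bibitem[IX24]{IX} S. O. Ivanov and X. Xu, \emph{On $\ell_p$-Vietoris--Rips complexes}, arXiv:2411.01857.

\bibitem[Koi26a]{Koi1} J. Koizumi, \emph{Magnitude homology of tope graphs}, arXiv:2607.11863.

\bibitem[Koi26b]{Koi2} J. Koizumi, \emph{Magnitude and motivic zeta functions of matroids}, arXiv:2609.07977.

\bibitem[KL26]{KL} J. Koizumi and Y. Liu, \emph{Magnitude homology of real hyperplane arrangements}, arXiv:2604.03718.

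\bibitem[Lei13]{Lei} T. Leinster, \emph{The magnitude of metric spaces}, Doc. Math. 18 (2013), 857--905.

\bibitem[Liu26]{Liu} Y. Liu, \emph{Mod 2 magnitude cohomology ring of real hyperplane arrangements}, arXiv:2608.24869.

\bibitem[Lur17]{Lur} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ott22]{Ott} N. Otter, \emph{Magnitude meets persistence: homology theories for filtered simplicial sets}, Homology Homotopy Appl. 24 (2022), no. 2, 365--387.

\bibitem[TY24]{TY} Y. Tajima and M. Yoshinaga, \emph{Causal order complex and magnitude homotopy type of metric spaces}, Int. Math. Res. Not. IMRN (2024), no. 4, 3176--3222.

\bibitem[Z\v Z93]{ZZ} G. M. Ziegler and R. T. \v Zivaljevi\'c, \emph{Homotopy types of subspace arrangements via diagrams of spaces}, Math. Ann. 295 (1993), 527--548.

\end{thebibliography}

\end{document}
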